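\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{Certifying Dimension Reduction for Tensor-valued Observations:\\ Finite-sample Guarantees and Optimality of Data Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
After reducing a sample of tensors, one needs to know how much of the result is signal. We show that data augmentation answers this question for every estimation algorithm, and that in the worst case no method answers it much better. Under an arbitrary unknown tensor spherical noise law, changing the signs of $r$ coordinates in half of the sample gives finite-sample confidence bounds for the principal angles of the output of any algorithm. It also gives a test for the latent dimension. No moments, eigengaps or variance estimates are needed. Under Gaussian noise, $r$ added rows give a confidence interval of length of order $r^{-1/2}$ for the realized error. We prove a matching impossibility result. In a mode of size $p$, and for $p^{2/3+\varepsilon}\le r=o(p)$, every procedure that is as accurate as the higher-order singular value decomposition with $r$ added rows needs intervals at least $2/\sqrt{27}$ times as long. Finally, the best exponent for the number of augmented rows is $r=p^{2/3}$. With this choice the order is estimated consistently down to the critical window of the spectral phase transition.
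\end{abstract}

\section{Introduction}

\subsection{Tensors and dimension reduction}

Images and videos are commonly compressed by projecting each mode of a tensor onto a small subspace. The subspaces can be estimated by the higher-order singular value decomposition (HOSVD) \cite{DDV}, by iterative refinements of it, or by exhaustive search. These algorithms start to work at very different signal strengths \cite{ZX}. Whichever is used, two questions remain. How many of the estimated directions contain signal? How far are they from the true subspace?

\subsection{Order determination}

The first question is that of order determination. Luo and Li \cite{LL} proposed to append artificial noise variables to the data and to inspect the weight that each eigenvector gives them. Radoji\v{c}i\'c, Lietz\'en, Nordhausen and Virta \cite{RLNV} extended this to tensors and proved consistency for fixed dimensions and Gaussian noise. They left open the construction of a hypothesis test, and the optimal number of augmented rows in high dimensions.

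Radoji\v{c}i\'c and Virta \cite{RV} then showed that the original estimator can be inconsistent in high dimensions. They repaired it for Gaussian vectors whose spikes exceed the Baik--Ben Arous--P\'ech\'e (BBP) threshold \cite{BBP} of the augmented data by a fixed margin. Other approaches include asymptotic and bootstrap tests \cite{NOT}, random sign flips \cite{HSD}, and the comparison of two half-samples, which requires a stronger signal than the full sample does \cite{CY}.

\subsection{The error of an estimated subspace}

The second question has been treated one estimator at a time. There are limit theorems for principal components above the BBP threshold \cite{BDWW}, and for iterative tensor estimators when the signal is above the computational threshold \cite{XZZ,AZ}. Estimates of the eigenvector error are also available for a fixed sample size and growing dimension \cite{BGG}, and for control of false discoveries in subspace selection \cite{DC}. Each of these rests on an asymptotic analysis of the estimator in question.

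\subsection{Relation to previous work}

Our contributions are the following.
\begin{itemize}
\item[(i)] We give finite-sample bounds on the error of \emph{any} algorithm, and a test for the order, under \emph{any} tensor spherical noise (Theorem~\ref{thm:refl}). This is the full model of \cite{RLNV}. The artificial noise is produced by a reflection of the data, so its law need not be known. For HOSVD the bounds are asymptotically exact (Theorem~\ref{thm:sharp}).
\item[(ii)] Under Gaussian noise, we obtain two-sided bounds. Any algorithm that weakly recovers the signal subspace then determines the order (Theorem~\ref{thm:gauss}).
\item[(iii)] We find the phase diagram of the resulting order estimator in the number of rows and the signal strength. The optimum is at $r=p^{2/3}$ (Theorem~\ref{thm:rows}).
\item[(iv)] We prove a trade-off, valid for all procedures, between the accuracy of an estimator and the precision with which its error can be known (Theorem~\ref{thm:lower}). Augmentation attains it up to the factor $\sqrt{27}/2\approx2.6$ (Corollary~\ref{cor:price}).
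\end{itemize}

Several ingredients are borrowed. Calibration by artificial null variables is familiar from variable selection \cite{WBS,BC}. The beta law for the augmented part of an eigenvector appears in \cite{RLNV}, and its exact form for Gaussian principal components is used in a proof in \cite{RV}. Rotational invariance gives the law of the logistic maximum likelihood estimator in \cite{ZSC}, and observable error estimates for convex M-estimators are derived in \cite{Bel}. Our critical value is that of Roy's largest root \cite{Roy}. The proof of (iv) uses the description of a spherical spin glass as a Gaussian vector with one condensed coordinate \cite{KTJ,LS}, and the random matrix estimates of \cite{BKYY}. We are not aware of earlier versions of the reflection construction or of the trade-off.

\subsection{Organization of the manuscript}

Section~\ref{sec:model} states the model. Section~\ref{sec:bounds} gives the finite-sample results, Section~\ref{sec:asym} their high-dimensional behaviour, and Section~\ref{sec:opt} the lower bound. Section~\ref{sec:disc} discusses limitations. Appendix~\ref{app:aux} collects auxiliary results and Appendix~\ref{app:proofs} contains the proofs.

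\section{Model}\label{sec:model}

We observe
\begin{equation}\label{eq:model}
\mathcal X^i=\mathcal M+\mathcal Z^i\times_{k=1}^m U_k+\mathcal E^i\in\R^{p_1\times\dots\times p_m},\qquad i=1,\dots,n .
\end{equation}
Here $\times_k$ multiplies every mode-$k$ fibre by a matrix, and $U_k\in\R^{p_k\times d_k}$ has orthonormal columns. The noise tensors are i.i.d., independent of the cores $\mathcal Z^i$, and \emph{tensor spherical}: their law is unchanged by an orthogonal transformation of any mode. Except in Section~\ref{sec:opt}, we condition on the cores and treat them as arbitrary fixed arrays.

We fix a mode $k$ and write $p,d,U$ for $p_k,d_k,U_k$. Placing the mode-$k$ fibres of all observations side by side gives a $p\times N$ matrix $X$, where $N=n\prod_{j\ne k}p_j$. When $\mathcal M=0$,
\[
X=Y+E,\qquad Y=UZ .
\]
We write $\|\cdot\|$ for the Euclidean and operator norms, $\lambda_j$ for the $j$th largest eigenvalue, $\preceq$ for the positive semidefinite order, and $P_S$ for the orthogonal projection onto $S$.

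An \emph{algorithm} is any measurable, possibly randomized, map that takes a sample of tensors and returns $q$ orthonormal vectors for mode $k$. It may use all modes jointly and any amount of computation. We always run it in \emph{symmetrized} form: we draw a Haar orthogonal matrix $Q$, multiply mode $k$ of the input by $Q$, and multiply the output by $Q'$. HOSVD returns the $q$ leading eigenvectors of the mode-$k$ scatter matrix, in order. Symmetrization does not change it.

\section{Augmentation bounds}\label{sec:bounds}

\subsection{An invariance lemma}

Both of our constructions rest on the fact that an algorithm cannot distinguish between noise directions.

\begin{lemma}\label{lem:inv}
Let $S$ be a subspace. Suppose that the law of a sample is unchanged when mode $k$ of all its members is multiplied by $H$, for every orthogonal $H$ that fixes $S$ pointwise. Let $V^*$ be the output of an algorithm, and let the columns of $B$ be an orthonormal basis of $S^\perp$, with $\dim S^\perp\ge q$. Then, in distribution and jointly with $P_SV^*$,
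\[
B'V^*=GK ,
\]
where $G$ has i.i.d.\ $\mathcal N(0,1)$ entries and $K$ is a random $q\times q$ matrix that may depend on $G$.
\end{lemma}

Thus, if some rows of $V^*$ are known to contain only noise, they measure the noise in the other rows. To calibrate the comparison, let $G_1\in\R^{M_1\times q}$ and $G_2\in\R^{M_2\times q}$ be independent standard Gaussian matrices, with $M_2\ge q$. Let $\rho_\alpha(M_1,M_2,q)$ be the upper $\alpha$-quantile of the largest eigenvalue of $(G_2'G_2)^{-1}G_1'G_1$.

In both constructions we split $V^*$ into its last $r$ rows $A$, the \emph{augmented part}, and its other rows $V$. For a critical value $\rho$, we define
\begin{equation}\label{eq:T}
T=V'V-\rho A'A,\qquad \hat d=\text{the number of positive eigenvalues of }T .
\end{equation}

\subsection{Arbitrary tensor spherical noise}

If the noise law is unknown, we cannot simulate from it. A change of sign, however, preserves this law and decouples the affected coordinates from the rest of the signal.

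\medskip
\noindent\textbf{Algorithm 1 (augmentation by reflection).} Choose $q$ and $r$ with $2q\le r<p$.
\begin{enumerate}
\item Multiply mode $k$ of all observations by one Haar orthogonal matrix. From now on, $U$ denotes the loadings in the new coordinates.
\item In the second half of the sample, change the signs of the last $r$ coordinates of mode $k$.
\item If $\mathcal M$ is unknown, centre the two halves separately.
\item Run any algorithm on the resulting sample.
\item Compute \eqref{eq:T} with $\rho=\rho_\alpha(p-r,r-q,q)$.
\end{enumerate}

Let $P$ be the projection onto the column space of the first $p-r$ rows of $U$. This is the signal subspace of the retained coordinates. For fixed $d$, it is within an angle $O_P(\sqrt{r/p})$ of the column space of $U$.

\begin{theorem}\label{thm:refl}
For every tensor spherical noise law, all cores, all dimensions and sample sizes, and every algorithm, the output of Algorithm~1 satisfies the following.
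\begin{itemize}
\item[(i)] $\P(\hat d\le d)\ge1-\alpha$.
\item[(ii)] If $d\le q$, then $T\preceq V'PV$ with probability at least $1-\alpha$. Equivalently,
\[
\|(I-P)Vy\|^2\le\rho\,\|Ay\|^2\qquad\text{simultaneously for all }y\in\R^q .
\]
\end{itemize}
\end{theorem}

The nonzero eigenvalues of $V'PV$ are the squared cosines of the principal angles between the output and the retained signal subspace. By (ii), the eigenvalues of the observable matrix $T$ are simultaneous lower confidence bounds for them. By (i), rejecting $H_0:d\le d_0$ when $\hat d>d_0$ has level $\alpha$, simultaneously over all $d_0$. Several modes can be treated in one run by applying Steps 1 and 2 to each of them.

\begin{remark}
The proof uses only the invariance required in Lemma~\ref{lem:inv}. It therefore also covers sufficient dimension reduction, where a response depends on a spherically distributed predictor $x$ only through $U'x$. The responses are passed to the algorithm unchanged.
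\end{remark}

\subsection{Gaussian noise}

\begin{assumption}\label{ass:g}
The noise entries are i.i.d.\ $\mathcal N(0,\sigma^2)$, with $\sigma^2$ known.
\end{assumption}

Under Assumption~\ref{ass:g} we can augment as in \cite{LL,RLNV}. Enlarge mode $k$ from $p$ to $p+r$, where $r\ge q$, and fill the new cells with independent $\mathcal N(0,\sigma^2)$ variables. Centre the sample if $\mathcal M$ is unknown, run any algorithm, and compute \eqref{eq:T} with $\rho=\rho_\alpha(p,r,q)$. We call this \emph{Gaussian augmentation}. Here $P=UU'$.

\begin{theorem}\label{thm:gauss}
Under Assumption~\ref{ass:g}, Gaussian augmentation satisfies the following for every algorithm.
\begin{itemize}
\item[(i)] With probability at least $1-\alpha$, we have $T\preceq V'PV$ and $\hat d\le d$.
\item[(ii)] Let $d\le q$ and $\delta:=\{\sqrt q+\sqrt{2\log(4/\alpha)}\}/\sqrt{\min(p,r)}\le1/20$. With probability at least $1-2\alpha$,
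\[
V'PV-14\delta\,V'(I-P)V\preceq T\preceq V'PV .
\]
On this event, $\hat d=d$ whenever $\lambda_d(V'PV)>14\delta$.
\item[(iii)] If $q=1$, $d<p$ and $A\ne0$ almost surely, then
\[
\frac{\|(I-P)V\|^2/(p-d)}{\|A\|^2/r}\sim F_{p-d,\,r}.
\]
\end{itemize}
\end{theorem}

Part (ii) reduces order determination to weak recovery. If $q$ is fixed and $p,r\to\infty$, any algorithm whose principal angles stay away from $\pi/2$ gives a consistent order estimator. This applies equally to polynomial-time algorithms and to the exhaustive search of \cite{ZX}. An algorithm that needs the ranks as input can be run for all candidate ranks up to a fixed bound, and its outputs pooled.

Part (iii) gives a confidence interval for the realized error $L=\|(I-P)V\|^2/\|V\|^2$ of the direction $V/\|V\|$. Suppose that $d$ is bounded by a known constant, $r\to\infty$ and $r=o(p)$. Then $\log F_{p-d,r}$ is asymptotically $\mathcal N(0,2/r)$, so the equal-tailed interval has length
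\begin{equation}\label{eq:length}
\{1+o_P(1)\}\;2z\sqrt{2/r}\;L\ \le\ \{1+o_P(1)\}\;2z\sqrt{2/r},\qquad z=\Phi^{-1}(1-\alpha/2),
\end{equation}
where $\Phi$ is the standard normal distribution function.

\section{Asymptotic properties of the augmentation estimator}\label{sec:asym}

In this section the algorithm is HOSVD, only mode $k$ is augmented, and $p\to\infty$. We take $\mathcal M=0$ and do not centre. The integers $1\le d\le q$ are fixed. Split $Z=(Z_+,Z_-)$ according to the two halves of the sample. The halves are \emph{balanced} if
\[
\|Z_+Z_+'-Z_-Z_-'\|=o(\|Y\|^2).
\]
For i.i.d.\ cores this is a law of large numbers.

\subsection{Sharpness under tensor spherical noise}

Theorem~\ref{thm:refl} is one-sided. The next result shows that its bound is asymptotically attained, and that Algorithm~1 finds the order whenever the signal eigenvalues separate from those of the noise.

\begin{theorem}\label{thm:sharp}
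Let the noise be tensor spherical with entries of finite variance $\sigma^2$. Let the halves be balanced and let $p\sigma^2=o(\|Y\|^2)$. Suppose that, for some $c>0$,
\[
\P\{\lambda_d(XX')\ge\lambda_1(EE')+c\|Y\|^2\}\to1 .
\]
If $r=o(p)$, $\alpha\to0$ and $\log(1/\alpha)=o(r)$, then Algorithm~1 satisfies $\P(\hat d=d)\to1$. Moreover, the leading $d\times d$ blocks of $T$ and $V'PV$ differ by $o_P(1)$.
\end{theorem}

At the Gaussian threshold $\|Y\|^2$ is of order $\sigma^2\sqrt{pN}$. The condition $p\sigma^2=o(\|Y\|^2)$ then amounts to $p=o(N)$, which is typical for tensors.

\subsection{The number of augmented rows}

More rows give a more precise bound, but they also dilute the signal. To measure the two effects, put
\[
\theta_j=\frac{\lambda_j(YY')}{\sigma^2\sqrt{pN}},\qquad j=1,\dots,d .
\]
The BBP threshold of HOSVD is $\theta_d=1$, and its critical window has width $p^{-1/3}$.

\begin{theorem}\label{thm:rows}
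Let Assumption~\ref{ass:g} hold. Let $2p\le N\le p^C$, $\theta_1\le C$ and $p^{-C}\le\alpha\to0$, for a constant $C$. Let $r=\lfloor p^a\rfloor$ and $\theta_d=1+p^{-b}$, with $0<a<1$ and $b>0$.
\begin{itemize}
\item[(i)] If $b<\min(a/2,\,1-a)$, then $\P(\hat d=d)\to1$ for Gaussian augmentation. The same holds for Algorithm~1 if the halves are balanced.
\item[(ii)] If $b>\min(a/2,\,1-a)$, $a\ne2/3$ and $d=1$, then $\P(\hat d=0)\to1$ for Gaussian augmentation.
\end{itemize}
\end{theorem}

The function $\min(a/2,1-a)$ has its unique maximum $1/3$ at $a=2/3$. Hence $r=p^{2/3}$ gives consistency for $\theta_d=1+p^{-1/3+\varepsilon}$ for every small $\varepsilon>0$, and no other exponent does. Algorithm~1 reaches the same range without knowing the variance or the law of the noise.

\section{Optimality of data augmentation}\label{sec:opt}

Augmentation gives up some accuracy in order to learn the error. One might hope to avoid this by studying the original data more closely. We now show that this is impossible.

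Consider the case of \eqref{eq:model} in which $d=1$, the other modes are not compressed, and the cores and the noise are Gaussian. With $\phi=p/N$, the columns of $X$ are i.i.d.
\begin{equation}\label{eq:spike}
\mathcal N(0,\;I+\phi^{1/2}\theta\,uu'),\qquad \|u\|=1 .
\end{equation}
We draw $u$ uniformly from the sphere. This only weakens the requirements below, compared with asking for them at every $u$. For $\theta>1$, the squared overlap between $u$ and the leading eigenvector of $XX'$ is asymptotically
\[
h(\theta)=\frac{\theta^2-1}{\theta(\theta+\phi^{1/2})}.
\]
A \emph{procedure} is any measurable, possibly randomized, map from $X$ to a unit vector $\hat v$ and an interval $\hat I$. It may depend on $\theta$. It is \emph{valid} if $\P(1-\langle\hat v,u\rangle^2\in\hat I)\ge1-\alpha-o(1)$, where $\alpha\in(0,1)$ is now fixed. The length of $\hat I$ is denoted by $|\hat I|$.

\begin{theorem}\label{thm:lower}
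In model \eqref{eq:spike}, let $2p\le N\le p^C$ and $\theta^2=1+w$, where $p^{-1/3+\varepsilon}\le w\to0$ for some $\varepsilon>0$. Suppose that a valid procedure satisfies
\[
\langle\hat v,u\rangle^2\ge\{\kappa-o_P(1)\}\,h(\theta)
\]
for some $\kappa\in(0,1]$. Then, for every $0<\kappa'<\kappa$,
\[
\liminf_{p\to\infty}\ \P\Big(|\hat I|>\kappa'\cdot2z\sqrt{2/(pw)}\Big)>0 .
\]
\end{theorem}

Close to the threshold, then, the error of a good estimator is random even conditionally on the data. To make it predictable, one has to give up accuracy. The next corollary shows that augmentation gives up the right amount.

\begin{cor}\label{cor:price}
In model \eqref{eq:spike}, let $2p\le N\le p^C$, $p^{2/3+\varepsilon}\le r=o(p)$ and $\theta^2=1+3r/p$. Let $v_r=V/\|V\|$ be the direction obtained from HOSVD with $q=1$ and Gaussian augmentation by $r$ rows. Every valid procedure with $\langle\hat v,u\rangle^2\ge\{1-o_P(1)\}\langle v_r,u\rangle^2$ satisfies
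\[
\liminf_{p\to\infty}\ \P\Big(|\hat I|>\kappa'\cdot2z\sqrt{2/r}\Big)>0\qquad\text{for every }0<\kappa'<\frac2{\sqrt{27}} .
\]
\end{cor}

By \eqref{eq:length}, augmentation attains the length $2z\sqrt{2/r}$ for every algorithm and every signal. A competitor designed for one model, with known signal strength and unlimited computing power, can improve the worst-case length by at most the factor $\sqrt{27}/2$.

The lower bound also explains the exponent $2/3$. Taking $\kappa=1$ and $w=p^{-1/3+\varepsilon}$ shows that the error of ordinary HOSVD cannot be estimated uniformly with precision $o(p^{-1/3-\varepsilon/2})$. Augmentation with $r=p^{2/3}$ reaches precision $p^{-1/3}$ and moves the threshold only within its critical window.

\section{Discussion}\label{sec:disc}

Data augmentation was introduced as a criterion for choosing a dimension. The results above show that it is a general method of finite-sample inference, and that its cost is unavoidable up to a constant.

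There are three limitations. First, symmetrization prevents an algorithm from exploiting sparsity or smoothness in the augmented mode. Second, the finite-sample bound of Algorithm~1 is one-sided and concerns the retained coordinates. Third, Theorem~\ref{thm:lower} concerns the estimation of the error, and Theorem~\ref{thm:rows}(ii) concerns our estimator $\hat d$. Neither is a lower bound for all tests of the order. Indeed, statistics based on the whole spectrum have some power below the BBP threshold \cite{OMH}. It remains open whether the constant in \eqref{eq:length} can be improved by a method that works for all algorithms.

\begin{thebibliography}{99}\small
\bibitem{AZ} J. Agterberg and A. Zhang. Statistical inference for low-rank tensors: heteroskedasticity, subgaussianity, and applications. arXiv:2410.06381, 2024.
\bibitem{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33, 2005.
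\bibitem{BDWW} Z. Bao, X. Ding, J. Wang and K. Wang. Statistical inference for principal components of spiked covariance matrices. \emph{Ann. Statist.} 50, 2022.
\bibitem{BC} R. F. Barber and E. J. Cand\`es. Controlling the false discovery rate via knockoffs. \emph{Ann. Statist.} 43, 2015.
\bibitem{Bel} P. C. Bellec. Observable adjustments in single-index models for regularized M-estimators. arXiv:2204.06990, 2022.
\bibitem{BGG} A. Bernstein, L. R. Goldberg, N. Gunther, A. N. Kercheval, T. Lan, Y. Lin and D. Yao. Principal component error in high-dimensional factor models. arXiv:2609.20550, 2026.
\bibitem{BKYY} A. Bloemendal, A. Knowles, H.-T. Yau and J. Yin. On the principal components of sample covariance matrices. \emph{Probab. Theory Related Fields} 164, 2016.
\bibitem{CY} R. Chandak and H. Yun. Cross-subspace alignment and dimension selection: asymptotic geometry and phase transitions. arXiv:2611.35181, 2026.
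\bibitem{DS} K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol. 1, 2001.
\bibitem{DDV} L. De Lathauwer, B. De Moor and J. Vandewalle. A multilinear singular value decomposition. \emph{SIAM J. Matrix Anal. Appl.} 21, 2000.
\bibitem{DC} M. D\'iaz and V. Chandrasekaran. Controlling the false discovery rate in subspace selection. arXiv:2404.09142, 2024.
\bibitem{HSD} D. Hong, Y. Sheng and E. Dobriban. Selecting the number of components in PCA via random signflips. arXiv:2012.02985, 2020.
\bibitem{KTJ} J. M. Kosterlitz, D. J. Thouless and R. C. Jones. Spherical model of a spin-glass. \emph{Phys. Rev. Lett.} 36, 1976.
\bibitem{LS} B. Landon and P. Sosoe. Fluctuations of the overlap at low temperature in the 2-spin spherical SK model. arXiv:1905.03317, 2019.
\bibitem{LL} W. Luo and B. Li. On order determination by predictor augmentation. \emph{Biometrika} 108, 2021.
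\bibitem{NOT} K. Nordhausen, H. Oja and D. E. Tyler. Asymptotic and bootstrap tests for subspace dimension. \emph{J. Multivariate Anal.} 188, 2022.
\bibitem{OMH} A. Onatski, M. J. Moreira and M. Hallin. Asymptotic power of sphericity tests for high-dimensional data. \emph{Ann. Statist.} 41, 2013.
\bibitem{RLNV} U. Radoji\v{c}i\'c, N. Lietz\'en, K. Nordhausen and J. Virta. Order determination for tensor-valued observations using data augmentation. arXiv:2207.10423, 2022.
\bibitem{RV} U. Radoji\v{c}i\'c and J. Virta. Dimension estimation in PCA model using high-dimensional data augmentation. arXiv:2502.04220, 2025.
\bibitem{Roy} S. N. Roy. On a heuristic method of test construction and its use in multivariate analysis. \emph{Ann. Math. Statist.} 24, 1953.
\bibitem{WBS} Y. Wu, D. D. Boos and L. A. Stefanski. Controlling variable selection by the addition of pseudovariables. \emph{J. Amer. Statist. Assoc.} 102, 2007.
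\bibitem{XZZ} D. Xia, A. R. Zhang and Y. Zhou. Inference for low-rank tensors---no need to debias. \emph{Ann. Statist.} 50, 2022.
\bibitem{YWS} Y. Yu, T. Wang and R. J. Samworth. A useful variant of the Davis--Kahan theorem for statisticians. \emph{Biometrika} 102, 2015.
\bibitem{ZX} A. Zhang and D. Xia. Tensor SVD: statistical and computational limits. \emph{IEEE Trans. Inform. Theory} 64, 2018.
\bibitem{ZSC} Q. Zhao, P. Sur and E. J. Cand\`es. The asymptotic distribution of the MLE in high-dimensional logistic models: arbitrary covariance. \emph{Bernoulli} 28, 2022.
\end{thebibliography}

\appendix

\section{Auxiliary results}\label{app:aux}

We use two standard facts. First, for an $M\times q$ standard Gaussian matrix $G$ and $t>0$, each of the inequalities
\begin{equation}\label{eq:DS}
\|Gy\|\le(\sqrt M+\sqrt q+t)\|y\|\ \text{ for all }y,\qquad \|Gy\|\ge(\sqrt M-\sqrt q-t)\|y\|\ \text{ for all }y
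\end{equation}
fails with probability at most $e^{-t^2/2}$ \cite{DS}. Second, suppose that a symmetric matrix has a gap $g$ after its $d$th eigenvalue and is perturbed by a symmetric $\Delta$. By the Davis--Kahan theorem \cite{YWS}, the matrix of its $d$ leading eigenvectors moves by at most $\sqrt{8d}\,\|\Delta\|/g$, up to an orthogonal factor on the right.

We also need the following results of \cite{BKYY}. Write $\xi=O_\prec(\zeta)$ if $\P(|\xi|>M^\varepsilon\zeta)\le M^{-D}$ for all $\varepsilon,D>0$ and large $M$. With $\phi=M/N$, define $h$ as in Section~\ref{sec:opt} and put
\[
\ell(\theta)=\phi^{1/2}+\phi^{-1/2}+\theta+\theta^{-1}.
\]
Let $\nu$ be the Marchenko--Pastur law in this scaling. Its upper edge is $\ell(1)$. For $\zeta>1$, its Stieltjes transform and the derivative of the latter give
\begin{equation}\label{eq:MP}
\int\frac{\nu(dt)}{\ell(\zeta)-t}=\frac1{\zeta+\phi^{1/2}},\qquad
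\int\frac{\nu(dt)}{\{\ell(\zeta)-t\}^2}=\frac1{(\zeta+\phi^{1/2})^2(1-\zeta^{-2})}.
\end{equation}

\begin{lemma}[\cite{BKYY}, Theorems 2.3, 2.11, 2.17 and 3.5]\label{lem:rmt}
Let $\tilde X\in\R^{M\times N}$ have i.i.d.\ columns $\mathcal N(0,I+\phi^{1/2}\sum_j\theta_jv_jv_j')$, with a bounded number of orthonormal $v_j$ and $0\le\theta_j\le C$. Let $\phi\le2/3$ and $N\le M^C$. Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $\tilde X\tilde X'/\sqrt{MN}$, with eigenvectors $\xi_i$.
\begin{itemize}
\item[(a)] Let $\theta_1\ge\dots\ge\theta_d\ge1+M^{-1/3}$, let any other $\theta_j$ be at most $1/2$, and put $\Pi=\sum_{i\le d}\xi_i\xi_i'$. For a deterministic unit vector $y$ in the span of $v_1,\dots,v_d$,
\[
y'\Pi y=\sum_{j\le d}h(\theta_j)\langle y,v_j\rangle^2+O_\prec\big(\{M(\theta_d-1)\}^{-1/2}\big).
\]
For a deterministic unit vector $y$ orthogonal to this span, $y'\Pi y=O_\prec(M^{-1})$.
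\item[(b)] Let there be one spike $\theta$. For fixed $i\ge2$, and also for $i=1$ if $\theta<1+M^{-1/3}$,
\[
\langle v_1,\xi_i\rangle^2=O_\prec\big(M^{-1}\{(\theta-1)^2+M^{-2/3}\}^{-1}\big).
\]
\item[(c)] Let there be one spike $\theta\in[1+M^{-1/3},2]$. Then $\mu_1=\ell(\theta)+O_\prec(\sqrt{(\theta-1)/M})$ and $\mu_2=\ell(1)+O_\prec(M^{-2/3})$. Moreover, uniformly in $t$,
\[
\#\{i:\mu_i\ge t\}=M\nu([t,\infty))+O_\prec(1).
\]
\end{itemize}
\end{lemma}

The last estimate is eigenvalue rigidity for the unspiked model, combined with interlacing. The next lemma lets us apply these results to arbitrary cores.

\begin{lemma}\label{lem:cont}
Let $X=Y+E\in\R^{M\times N}$, where $E$ is standard Gaussian and $Y$ is deterministic, with bounded rank and $\|Y\|^2=O(N)$. Let $\tilde X$ have i.i.d.\ columns $\mathcal N(0,I+YY'/N)$. As $N\to\infty$, any sequence of events that has vanishing probability for $\tilde X\tilde X'$ has vanishing probability for $XX'$.
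\end{lemma}

\begin{proof}
Rotate so that only the first $s$ rows of $Y$ are nonzero, with $s$ fixed, and call this block $Z$. Let $\Gamma$ be the leading $s\times s$ block of the scatter matrix. In both models the other rows are standard Gaussian and independent of the first $s$. By their invariance under right rotations, the conditional law of the scatter matrix given $\Gamma$ is the same in both models. It therefore suffices to compare the laws of
\[
\Xi=(\Gamma-N\Sigma)/\sqrt N,\qquad \Sigma=I+ZZ'/N .
\]
Let $W_N$ be an $s\times s$ standard Wishart matrix with $N$ degrees of freedom. By its explicit density and Scheff\'e's lemma, $(W_N-NI)/\sqrt N$ converges in total variation to a nondegenerate Gaussian symmetric matrix $W$. For $\tilde X$, the law of $\Xi$ is thus within $o(1)$ of that of $\Sigma^{1/2}W\Sigma^{1/2}$, and $I\preceq\Sigma\preceq CI$.

For $X$, rotate on the right so that $Z$ is supported on its first $s$ columns. Then $\Gamma=J+W_{N-s}$ with independent summands, and $(J-\E J)/\sqrt N=O_P(1)$. So the law of $\Xi$ is within $o(1)$ of that of $W$ plus an independent tight shift. A sequence of sets with vanishing probability for $\Sigma^{1/2}W\Sigma^{1/2}$ has vanishing Lebesgue measure in every bounded region. It therefore has vanishing probability for $W$ plus a tight shift.
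\end{proof}

\section{Proofs of technical results}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
Let $H$ fix $S$ pointwise. Replace the sample by its image under $H$, and replace $Q$ by $QH'$. This preserves their joint law and leaves the input of the algorithm unchanged. It replaces $V^*$ by $HV^*$. Hence $HV^*$ and $V^*$ have the same law.

The same holds for $H=P_S+BOB'$, where $O$ is an independent Haar matrix. Write $B'V^*=FK_0$, where $F$ has $q$ orthonormal columns. Then $OF$ is uniformly distributed and independent of $(P_SV^*,K_0)$. It has the law of $G(G'G)^{-1/2}$, so we may take $K=(G'G)^{-1/2}K_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refl}]
If $d>q$, then $\hat d\le q<d$. So assume $d\le q$, and condition on the rotation in Step~1.

Let $R=\mathrm{diag}(I_{p-r},-I_r)$. Let $S_0\subset\R^{p-r}$ and $S_1\subset\R^r$ be the column spaces of the upper and lower blocks of $U$. Their dimensions $s_0,s_1$ are at most $d$. The subspace $S=S_0\oplus S_1$ contains the columns of both $U$ and $RU$.

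After Step~2, the signal fibres of both halves lie in $S$. The noise tensors are still independent and tensor spherical. Centring removes the means of the two halves and commutes with multiplication along a mode. Thus Lemma~\ref{lem:inv} applies with this $S$.

Choose $B$ block diagonal, and split $G$ accordingly into $G_1$ with $p-r-s_0$ rows and $G_2$ with $r-s_1$ rows. Then
\begin{equation}\label{eq:rep}
V'(I-P)V=K'G_1'G_1K,\qquad A'A=A'P_{S_1}A+K'G_2'G_2K .
\end{equation}
Adding rows to $G_1$ and deleting rows from $G_2$ can only increase the largest root. We can reach $p-r$ and $r-q$ rows in this way, so $G_1'G_1\preceq\rho\,G_2'G_2$ with probability at least $1-\alpha$. On this event \eqref{eq:rep} gives $V'(I-P)V\preceq\rho A'A$, that is, $T\preceq V'PV$. Since $V'PV$ has rank at most $d$, it follows that $\hat d\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
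Apply Lemma~\ref{lem:inv} with $S$ equal to the column space of $U$, padded with zeros. We get \eqref{eq:rep} without the term $A'P_{S_1}A$, where $G_1$ has $p-d$ rows and $G_2$ has $r$ rows. Part (i) follows as before. For $q=1$ the scalar $K$ cancels from the ratio, which proves (iii).

For (ii), put $t=\sqrt q+\sqrt{2\log(4/\alpha)}$. By \eqref{eq:DS}, $\rho\le(\sqrt p+t)^2/(\sqrt r-t)^2$. Also $\sqrt{p-d}\ge\sqrt p-t$. So, with probability at least $1-\alpha/2$,
\[
G_1'G_1\succeq(\sqrt p-2t)^2I,\qquad G_2'G_2\preceq(\sqrt r+t)^2I .
\]
On this event,
\[
\rho A'A\preceq\frac{(1+\delta)^4}{(1-\delta)^2(1-2\delta)^2}\,V'(I-P)V\preceq(1+14\delta)\,V'(I-P)V .
\]
The last step holds because the fraction is convex in $\delta$, equals $1$ at $0$, and is below $1.7$ at $1/20$. Together with (i), this proves the two inequalities. The claim on $\hat d$ follows from $V'(I-P)V\preceq I$.
\end{proof}

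\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $\gamma=\|Y\|^2$. Let $U_{(0)}$ be $U$ with its last $r$ rows set to zero, and let $U_{(1)}=U-U_{(0)}$. By Step~1, $\|U_{(1)}\|^2\le2r/p$ with probability tending to one. The reflected data have the law of
\[
X^\circ=Y_0+Y_1+E,\qquad Y_0=U_{(0)}(Z_+,Z_-),\qquad Y_1=U_{(1)}(Z_+,-Z_-),
\]
with $E$ independent of $U$. Since $Y_1Y_0'=U_{(1)}(Z_+Z_+'-Z_-Z_-')U_{(0)}'$, balance gives
\begin{equation}\label{eq:cross}
\|Y_1Y_0'\|+\|Y_1Y_1'\|=o_P(\gamma\sqrt{r/p}).
\end{equation}
Sphericity makes the entries of $E$ centred and uncorrelated. Hence $\E\|FE'\|_F^2=p\sigma^2\|F\|_F^2$ for any fixed $p\times N$ matrix $F$. As $p\sigma^2=o(\gamma)$ and $d$ is fixed, we get $\|Y_0E'\|+\|YE'\|=o_P(\gamma)$ and $\|Y_1E'\|=o_P(\gamma\sqrt{r/p})$. With $X_0=Y_0+E$, it follows that, in operator norm,
\begin{align}
X^\circ X^{\circ\prime}&=X_0X_0'+o_P(\gamma\sqrt{r/p}),\label{eq:p1}\\
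X_0X_0'&=Y_0Y_0'+EE'+o_P(\gamma)=XX'+o_P(\gamma).\label{eq:p2}
\end{align}

On the orthogonal complement of the columns of $Y_0$, the quadratic forms of $X_0X_0'$ and $EE'$ agree. So $\lambda_{d+1}(X_0X_0')\le\lambda_1(EE')$. By \eqref{eq:p2} and the separation assumption, $X_0X_0'$ has a gap of at least $\{c-o_P(1)\}\gamma$ after its $d$th eigenvalue.

Let $(\tilde V',\tilde A')'$ contain the $d$ leading eigenvectors of $X_0X_0'$. Lemma~\ref{lem:inv} applies to $X_0$ with $S=S_0\oplus\{0\}$. In the resulting representation, $G_1'G_1/p\to_PI$ and $G_2'G_2/r\to_PI$, and $\|K\|^2=O_P(1/p)$ because the eigenvectors are orthonormal. Hence
\[
(p/r)\tilde A'\tilde A=\tilde V'(I-P)\tilde V+o_P(1).
\]
Let $V_d,A_d$ be the first $d$ columns of $V,A$. By \eqref{eq:p1} and the Davis--Kahan theorem, they differ from $\tilde VO,\tilde AO$ by $o_P(\sqrt{r/p})$, for some orthogonal $O$. By \eqref{eq:DS}, $\rho=\{1+o(1)\}p/r$. Therefore $\rho A_d'A_d=V_d'(I-P)V_d+o_P(1)$, which is the claim on the leading blocks.

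Finally, let $v$ be a unit vector in the leading $d$-dimensional eigenspace of $X^\circ X^{\circ\prime}$. By \eqref{eq:p1} and \eqref{eq:p2}, uniformly in $v$,
\[
\lambda_d(XX')-o_P(\gamma)\le v'X^\circ X^{\circ\prime}v\le\gamma\|P_{S_0}v\|^2+\lambda_1(EE')+o_P(\gamma).
\]
So $V_d'PV_d\succeq\{c-o_P(1)\}I$. The leading block of $T$ is thus positive definite with probability tending to one, and then $\hat d\ge d$. Theorem~\ref{thm:refl}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rows}]
Take $\sigma=1$. By Lemma~\ref{lem:cont}, the conclusions of Lemma~\ref{lem:rmt} hold for our data with probability tending to one, for any fixed small exponent in the definition of $O_\prec$. We use $O_\prec$ in this sense below.

\emph{Part (i), Gaussian augmentation.} The augmented data have $M=p+r$ rows and spikes $\theta_j^*=\theta_j\sqrt{p/M}$. Since $b<1-a$, we have $\theta_d^*\ge1+p^{-b}/2$ for large $p$. Since $b<1/3$, the error in Lemma~\ref{lem:rmt}(a) is $o(p^{-b})$. By polarization, $\lambda_d(V'PV)\ge cp^{-b}$ for a constant $c>0$. On the other hand, $\delta=O(\sqrt{\log(p)/r})=o(p^{-b})$ because $b<a/2$. Theorem~\ref{thm:gauss}(ii) gives the claim.

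\emph{Part (i), reflection.} Use the notation of the previous proof, and condition on a rotation with $\|U_{(1)}\|^2\le2r/p$. The signal $Y^\circ=Y_0+Y_1$ has rank at most $2d$. As $Y_0$ consists of rows of $Y^\circ$ and has rank $d$,
\[
\lambda_d(Y^\circ Y^{\circ\prime})\ge(1-2r/p)\lambda_d(YY'),\qquad \lambda_{d+1}(Y^\circ Y^{\circ\prime})\le\|Y_1\|^2\le2\gamma r/p .
\]
So there are $d$ bounded spikes above $1+p^{-b}/2$, and the others are below $1/2$. Let $\tilde S\subset S$ be the leading $d$-dimensional eigenspace of $Y^\circ Y^{\circ\prime}$. By \eqref{eq:cross} and the Davis--Kahan theorem, $\tilde S$ is within an angle $o(\sqrt{r/p})$ of $S_0$.

Let $v=V^*y$ be a unit vector in the leading $d$-dimensional sample eigenspace. Write $P_Sv=v_{(1)}+v_{(2)}$, with $v_{(1)}\in\tilde S$ and $v_{(2)}\perp\tilde S$. Lemma~\ref{lem:rmt}(a) gives, uniformly in $v$,
\[
\|v_{(1)}\|^2\ge cp^{-b},\qquad\|v_{(2)}\|^2=O_\prec(1/p).
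\]
Consequently $\|P_{S_1}v\|^2\le o(r/p)\|v_{(1)}\|^2+O_\prec(1/p)$. By \eqref{eq:DS}, with probability tending to one,
\[
\rho\,G_2'G_2\preceq\{1+O(\sqrt{\log(p)/r})\}G_1'G_1 .
\]
Using \eqref{eq:rep} and $\rho=O(p/r)$, we obtain
\begin{align*}
y'Ty&\ge\|P_Sv\|^2-(1+\rho)\|P_{S_1}v\|^2-O(\sqrt{\log(p)/r})\\
&\ge\{1-o(1)\}\|v_{(1)}\|^2-O_\prec(1/r)-O(\sqrt{\log(p)/r})>0 .
\end{align*}
Thus $\hat d\ge d$ with probability tending to one, and Theorem~\ref{thm:refl}(i) applies.

\emph{Part (ii).} We first show that $\|V'PV\|=o_P(r^{-1/2})$. If $a<2/3$, then $b>a/2$ and $\theta_1^*\le1+p^{-b}$. Parts (a) and (b) of Lemma~\ref{lem:rmt} give $\|V'PV\|=O_\prec(p^{-b}+p^{-1/3})$, which suffices. If $a>2/3$, then $b>1-a$ and $\theta_1^*\le1-p^{a-1}/4$ for large $p$. Part (b) gives $\|V'PV\|=O_\prec(p^{1-2a})$, which suffices because $1-2a<-a/2$.

By Lemma~\ref{lem:inv} and \eqref{eq:DS},
\[
(p/r)A'A\succeq\{1-O_P(r^{-1/2})\}V'(I-P)V,\qquad \|A\|^2=O_P(r/p).
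\]
In particular, $V'(I-P)V=I-V'PV-A'A=I+o_P(1)$. The largest root is at least the ratio of the squared norms of the first columns of $G_1$ and $G_2$. The central limit theorem for this ratio and $\alpha\to0$ give $\rho\ge(p/r)(1+\omega r^{-1/2})$, for some $\omega\to\infty$ with $\omega=o(\sqrt r)$. Hence
\[
T\preceq V'PV-\{\omega-O_P(1)\}r^{-1/2}\,V'(I-P)V ,
\]
and the right side is negative definite with probability tending to one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We prove a central limit theorem for the error of an arbitrary direction, conditionally on the data. Let $\mu_i,\xi_i$ be as in Lemma~\ref{lem:rmt}, with $M=p$, and put
\[
a_i=\frac{p\,\theta}{1+\phi^{1/2}\theta}\,(\mu_1-\mu_i),\qquad i=2,\dots,p .
\]
The likelihood of $u$ is proportional to $\exp\{-\frac12\sum_{i\ge2}a_i\langle u,\xi_i\rangle^2\}$. Write $y=(\langle u,\xi_i\rangle)_{i\ge2}$ and $D=1-\|y\|^2$. Given $X$, we have $\langle u,\xi_1\rangle=e\sqrt D$ for an independent uniform sign $e$, and $y$ has density proportional to
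\begin{equation}\label{eq:post}
D^{-1/2}\,\mathbf 1\{D>0\}\exp\Big(-\frac12\sum_{i\ge2}a_iy_i^2\Big).
\end{equation}

\emph{Step 1: the spectrum.} Recall that $pw^3\ge p^{3\varepsilon}$. By Lemma~\ref{lem:rmt}(c), with probability tending to one,
\[
\mu_1=\ell(\zeta)\ \text{ with }\zeta=\theta+o(w),\qquad \mu_1-\ell(1)\asymp w^2,\qquad \mu_2=\ell(1)+o(w^2).
\]
For $j=1,2$, the function $t\mapsto(\mu_1-t)^{-j}$ is increasing and $O(w^{-2j})$ up to $\max\{\mu_2,\ell(1)\}$. Integration by parts against the counting function gives
\[
\frac1p\sum_{i\ge2}(\mu_1-\mu_i)^{-j}=\int(\mu_1-t)^{-j}\nu(dt)+O_\prec(p^{-1}w^{-2j}).
\]
The error is $o(w)$ for $j=1$ and $o(1/w)$ for $j=2$. Now use \eqref{eq:MP} and the identity
\[
\frac{1+\phi^{1/2}\theta}{\theta(\theta+\phi^{1/2})}=1-h(\theta).
\]
We find that, on an event of probability tending to one,
\begin{equation}\label{eq:moments}
\bar h:=1-\sum_{i\ge2}\frac1{a_i}=\{1+o(1)\}h(\theta),\qquad
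s^2:=\sum_{i\ge2}\frac2{a_i^2}=\frac{2+o(1)}{pw},\qquad
\frac1{a_2}=O\Big(\frac1{pw^2}\Big).
\end{equation}
As $h(\theta)\asymp w$, this implies $1/a_2=o(s)$ and $s=o(\bar h)$. We work on this event in Steps 2 and 3.

\emph{Step 2: the posterior is nearly Gaussian.} Let $\mathbb G$ be the law under which the $y_i$ are independent $\mathcal N(0,1/a_i)$. Under $\mathbb G$, the variable $D$ has mean $\bar h$ and variance $s^2$. By \eqref{eq:post}, the posterior has a $\mathbb G$-density proportional to $f=(\bar h/D)^{1/2}\mathbf 1\{D>0\}$. We claim that $f\to1$ in $L^1(\mathbb G)$.

Since $1/a_2=o(s)$, the indices can be split into four groups, each with $\sum a_i^{-2}\ge s^2/10$. The characteristic function of $D$ therefore has modulus
\[
\prod_{i\ge2}(1+4t^2/a_i^2)^{-1/4}\le(1+0.4\,t^2s^2)^{-1}.
\]
So $D$ has a density bounded by $C/s$. Chebyshev's inequality gives $\mathbb G(D<\bar h/2)\le4s^2/\bar h^2$. Splitting the range of $D$ at $t_0=s^3/\bar h^2$, we get
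\[
\E_{\mathbb G}\big[f\,\mathbf 1\{D<\bar h/2\}\big]\le\frac{2C\sqrt{\bar h\,t_0}}{s}+\frac{4s^2}{\bar h^2}\sqrt{\frac{\bar h}{t_0}}=(2C+4)\sqrt{s/\bar h}\to0 .
\]
On $\{D\ge\bar h/2\}$ we have $f\le\sqrt2$, and $f\to1$ in $\mathbb G$-probability. This proves the claim. The posterior of $y$ is thus within $o(1)$ of $\mathbb G$ in total variation.

\emph{Step 3: the error of an arbitrary direction.} Condition also on the randomization of the procedure, and let $v_i=\langle\hat v,\xi_i\rangle$. Under $\mathbb G$, the variable $\eta=\sum_{i\ge2}v_iy_i$ is $\mathcal N(0,\tau^2)$ with $\tau^2\le1/a_2$. We have
\begin{equation}\label{eq:overlap}
\langle\hat v,u\rangle^2=v_1^2D+2e\,v_1\sqrt D\,\eta+\eta^2 .
\end{equation}
By \eqref{eq:moments}, this equals $\{v_1^2+o_P(1)\}h(\theta)$. The accuracy assumption therefore gives $v_1^2\ge\kappa-o_P(1)$.

If $\tau>0$, a Gaussian integral gives
\[
\E_{\mathbb G}\,e^{\,\mathrm it(\bar h-D)/s+\mathrm it'\eta/\tau}
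=\E_{\mathbb G}\,e^{\,\mathrm it(\bar h-D)/s}\;
\exp\Big(-\frac{t'^2}{2\tau^2}\sum_{i\ge2}\frac{v_i^2}{a_i-2\mathrm it/s}\Big).
\]
Because $a_2s\to\infty$, the first factor tends to $e^{-t^2/2}$ by Lyapunov's theorem, and the second tends to $e^{-t'^2/2}$, uniformly in $\hat v$. So $(D-\bar h)/s$ and $e\eta/\tau$ are asymptotically independent standard normal variables.

Put $\varsigma^2=v_1^4s^2+4v_1^2\bar h\tau^2$. In \eqref{eq:overlap} we have $\sqrt D=\{1+o_P(1)\}\sqrt{\bar h}$ and $\eta^2=o_P(s)$. Hence, conditionally on the data and uniformly over directions with $v_1^2\ge\kappa/2$,
\[
\frac{\langle\hat v,u\rangle^2-v_1^2\bar h}{\varsigma}\rightsquigarrow\mathcal N(0,1),\qquad \varsigma\ge v_1^2s .
\]
When $\tau=0$, the terms containing $\eta$ vanish and the same conclusion holds.

\emph{Step 4: coverage.} Let $\mathcal S$ be the event $|\hat I|\le\kappa'\cdot2z\sqrt{2/(pw)}$. Define $\alpha'=2\{1-\Phi(\kappa'z/\kappa)\}$, so that $\alpha'>\alpha$. By Step~3 and \eqref{eq:moments}, on $\mathcal S$ the conditional probability that $\hat I$ contains the error is at most $1-\alpha'+o_P(1)$. Validity gives
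\[
1-\alpha-o(1)\le1-\alpha'\,\P(\mathcal S)+o(1).
\]
Therefore $\limsup\P(\mathcal S)\le\alpha/\alpha'<1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:price}]
Here $w=3r/p$. The augmented data follow \eqref{eq:spike} in dimension $p+r$, with a spike $\theta^*$ satisfying
\[
\theta^{*2}=\theta^2\,\frac p{p+r}=1+\{2+o(1)\}\frac rp .
\]
By Lemma~\ref{lem:rmt}(a), $\langle V,u\rangle^2=\{2/3+o_P(1)\}h(\theta)$. Also $\|V\|^2=1-\|A\|^2=1-o_P(1)$. So Theorem~\ref{thm:lower} applies with $\kappa=2/3$, and
\[
\frac23\sqrt{\frac2{pw}}=\frac2{\sqrt{27}}\sqrt{\frac2r}.\qedhere
\]
\end{proof}

\end{document}
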